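\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\ot{\otimes}
\def\W{{\cal W}}
\def\Ro{R^{\circ}}
\def\proof{\noindent{\bf Proof.~}}
\def\qed{\hfill$\blacksquare$\medskip}
\def\qel{\hfill$\blacktriangleright$\medskip}

\begin{document}
\begin{center}
{\Large\bf Orthogonal Yang--Baxter Matrices:\\[3pt]
Rank One, Self-Duality and Uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We answer three questions of Ogievetsky and Pyatov on the Yang--Baxter matrices that define quantum matrix algebras. A skew invertible Birman--Murakami--Wenzl matrix of height $k$ with $\mu=q^{1-k}$ has a top antisymmetrizer of rank one if $q^{k+2}\neq-1$; without this condition there are counterexamples. An $O(4)$ type matrix with a classical limit has self-dual and anti-self-dual projectors, and a second Yang--Baxter matrix separates them. Simple Lie algebras admit no such second matrix: on any irreducible $U_q({\mathfrak g})$-module, an invariant Yang--Baxter matrix which is built from the projectors and has a classical limit is proportional to the standard one or to its inverse. We also find an arithmetic relation, independent of reciprocity, among the ranks of the antisymmetrizers of type $O(2\ell)$. For the type $O(4)$ we determine all possible ranks.
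\end{abstract}

\tableofcontents

\section{Introduction}

A quantum matrix algebra is built from solutions of the braid relation $R_1R_2R_1=R_2R_1R_2$, and its structure reflects that of the matrix $R$ \cite{FRT}. The Hecke case is the best understood. For a skew invertible Hecke matrix of finite height, Gurevich \cite{Gu} proved that the top antisymmetrizer has rank one and that the ranks of the antisymmetrizers form a reciprocal polynomial. Ph\`ung H\^o Hai \cite{Ph} proved that its roots are negative, and conjectured that there are no further restrictions.

For matrices of the Birman--Murakami--Wenzl (BMW) type less is known. Ogievetsky and Pyatov \cite{OP} obtained the reciprocal relations and the commutation rules of the determinant for orthogonal quantum matrices. They state three expectations about the underlying Yang--Baxter matrices (\cite{OP}, the remarks in subsections 3.2 and 4.1).
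\begin{enumerate}
\item[(I)] The rank one property of the top antisymmetrizer, which they assume, follows from finite height and skew invertibility.
\item[(II)] For an $O(4)$ type matrix with a classical limit, the second antisymmetrizer splits as it does for the standard matrix.
\item[(III)] Suppose that the standard matrix of an irreducible $U_q({\mathfrak g})$-module does not distinguish all the projectors in the tensor square. Then other Yang--Baxter matrices, built from these projectors, do so, as happens for $O(4)$.
\end{enumerate}
We show that (I) holds except when $q^{k+2}=-1$, where it can fail, that (II) holds, and that (III) is false. The failure of (III) comes from a uniqueness theorem for every irreducible module of every simple Lie algebra. The closest earlier result is due to Bytsko \cite{By}, who proved this uniqueness for ${\mathfrak{sl}}_2$. The study of (II) also shows that the orthogonal analogue of the conjecture of \cite{Ph} is false, and gives the correct statement for $O(4)$.

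Several tools are borrowed. Rotation of tangles and the basic construction are used as in the work of Wenzl and Tuba \cite{W,TW}. The passage from $O(2\ell)$ to $SO(2\ell)$ is a concrete form of de-equivariantization. The weighted graphs in subsection \ref{s-list} are those of Etingof and Ostrik \cite{EO}; for the related type $SO(3)$ see \cite{Mr}. Tensor categories with the fusion rules of $SO(4)$ were classified in \cite{CE}, whereas we are concerned with their realizations by matrices.

\medskip
The plan of the paper is the following.

Section \ref{s-prel} fixes the notation and introduces pairs of commuting Temperley--Lieb operators, which supply most of our examples.

Section \ref{s-rank} treats question (I). The positive answer is theorem \ref{t-rank}, and the counterexamples are in theorem \ref{t-counter}.

In section \ref{s-dual} we attach an involution to each $O(2\ell)$ type matrix. With its help we derive the Pfaffian relation among the ranks (theorem \ref{t-pf}), answer question (II) (theorem \ref{t-dual}) and list the ranks for $O(4)$ (theorem \ref{t-list}).

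Section \ref{s-uniq}, which can be read independently, contains the uniqueness theorem \ref{t-uniq} and the answer to question (III), theorem \ref{t-adj}.

\medskip
Three things are not achieved. For $q^{k+2}=-1$ we decide (I) only when $k=2$ or $4$. Our description of the possible ranks is complete only for $O(4)$, and the conjecture of \cite{Ph} for Hecke matrices is untouched. Finally, we do not classify the invariant matrices that violate the hypotheses of theorem \ref{t-uniq}.

Proofs end with $\blacksquare$. Remarks, and proofs of lemmas nested in another proof, end with $\blacktriangleright$.

\section{Preliminaries}\label{s-prel}

\subsection{BMW algebras and Yang--Baxter matrices}

We use the conventions of \cite{OP} and work over $\mathbb C$. The BMW algebra $\W_m(q,\mu)$ \cite{BW} has braid generators $\sigma_i$, with eigenvalues $q,-q^{-1},\mu$, and generators $\kappa_i$. Among its relations are
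\begin{gather*}
\sigma_i-\sigma_i^{-1}=(q-q^{-1})(1-\kappa_i),\qquad \sigma_i\kappa_i=\mu\kappa_i,\qquad \kappa_i^2=\eta\kappa_i,\\
\kappa_i\kappa_{i\pm1}\kappa_i=\kappa_i,\qquad \kappa_i\sigma_{i\pm1}=\kappa_i\kappa_{i\pm1}\sigma_i^{-1}.
\end{gather*}
Here $q\neq0,\pm1$ and $\mu\neq0,q,-q^{-1}$, so $\eta=1+(\mu^{-1}-\mu)/(q-q^{-1})$ is nonzero. Write $i_q=(q^i-q^{-i})/(q-q^{-1})$, and let $x^{\uparrow1}$ be $x$ shifted by one strand. The antisymmetrizers are given by $a^{(1)}=1$ and
\[
a^{(i+1)}=\frac{q^i}{(i+1)_q}\,a^{(i)\uparrow1}\sigma_1^-(q^{-2i})\,a^{(i)\uparrow1},\qquad
\sigma^-_1(x)=1+\frac{x-1}{q-q^{-1}}\,\sigma_1+\frac{\mu(x-1)}{\mu+qx}\,\kappa_1 .
\]
In any $\W_i$-module, $a^{(i)}$ is the central projector onto the subspace where all the $\sigma_j$ equal $-q^{-1}$.

Let $V$ be a vector space of finite dimension $n$. A {\em Yang--Baxter matrix} is an invertible solution $R\in\End(V\ot V)$ of the braid relation. It is of the BMW type if $\sigma_i\mapsto R_i$ defines representations $\rho=\rho_R$ of $\W_m$ on $V^{\ot m}$. We put $K=\rho(\kappa_1)$. The matrix $R$ is {\em skew invertible} if $R^{ia}_{jb}$ is invertible as a matrix with rows $(i,j)$ and columns $(a,b)$.

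\begin{lem}\label{l-skew}
A BMW type matrix is skew invertible if and only if $\rk K=1$.
\end{lem}
\proof Necessity is the theorem of \cite{IOP}. Conversely, let $K=u\ot\varphi$ with $u\in V\ot V$ and $\varphi$ a bilinear form. By $K_1K_2K_1=K_1$, both are nondegenerate. The relation $K_2R_1=K_2K_1R_2^{-1}$ reads
\[
\textstyle\sum_a R^{ia}_{jb}\,\varphi_{ad}=\sum_{c,e} Z^i_e\,\varphi_{jc}\,(R^{-1})^{ce}_{bd},\qquad Z=(1\ot\varphi)(u\ot1).
\]
The right hand side is an invertible matrix with rows $(i,j)$ and columns $(b,d)$.\qed

\begin{defin}
Let $k\geq2$ and $\mu=q^{1-k}$, where
\begin{equation}\label{cond}
q^{2i}\neq1,\qquad q^{2i-k}\neq-1\qquad(i=1,\dots,k).
\end{equation}
A skew invertible BMW type matrix has orthogonal height $k$ if $\rho(a^{(i)})\neq0$ for $i\leq k$ and
\begin{equation}\label{van}
\rho\bigl(a^{(k)\uparrow1}\sigma_1^-(q^{-2k})\,a^{(k)\uparrow1}\bigr)=0 .
\end{equation}
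It has the type $O(k)$ if, in addition, $\rk\rho(a^{(k)})=1$. Its Poincar\'e polynomial is $p(t)=1+\sum_{i=1}^k\rk\rho(a^{(i)})\,t^i$.
\end{defin}
These are the hypotheses of \cite{OP}, section 3.

\subsection{Tangles and ranks}\label{s-tangles}

The algebra $\W_m$ is the endomorphism algebra of $m$ points in the category of Kauffman tangles \cite{MW}, with $\kappa=\cup\circ\cap$. Let $R$ be a skew invertible BMW type matrix. For a morphism $f$ from $m$ to $m'$ points and a large $d\equiv m \pmod 2$, put
\[
f^{(d)}=\bigl(f\ot\cup^{\ot(d-m')/2}\bigr)\bigl(1\ot\cap^{\ot(d-m)/2}\bigr)\in\W_d .
\]
Since $\rho(f^{(d+2)})=\rho(f^{(d)})\ot K$, the condition $\rho(f^{(d)})=0$ does not depend on $d$. The morphisms that satisfy it form a tensor ideal. Indeed, $f^{(d)}g^{(d)}$ is a nonzero multiple of $(fg)^{(d)}$, one has $(1\ot f)^{(d+1)}=1\ot f^{(d)}$, and $f\ot1$ is obtained from $1\ot f$ by composing with braids.

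Let $\cal T$ be the quotient by this ideal, with images of idempotents adjoined. We denote its generator by $V$ and the image of $a^{(i)}$ by $\Lambda^i$; thus $\End(\Lambda^i)$ consists of scalars. For the image $X$ of an idempotent $e$, set $\rk X=\rk\rho(e)$. Because $\rk K=1$, this number depends only on the isomorphism class of $X$. It vanishes only for $X=0$, and $\rk(X\ot Y)=\rk X\cdot\rk Y$.

\subsection{Temperley--Lieb pairs}

\begin{defin}
A Temperley--Lieb pair with nonzero loop values $(\delta,\delta')$ consists of operators $U,U'\in\End(V\ot V)$ such that
\begin{gather*}
U^2=\delta U,\qquad U_iU_{i\pm1}U_i=U_i,\qquad U'^2=\delta'U',\qquad U'_iU'_{i\pm1}U'_i=U'_i,\\
U_iU'_j=U'_jU_i\ \ \mbox{for all }i,j,\qquad \rk(UU')=1 .
\end{gather*}
Its ranks are $(a,b)=(\rk U',\rk U)$.
\end{defin}
The tensor product of two pairs is a pair, and the loop values and ranks multiply. We need two examples.

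\smallskip\noindent
{\em Bilinear pairs.} Take $V=\mathbb C^s$, $U=1$ and $U'=u\ot\varphi$, where $\varphi$ is a nondegenerate form and $u$ is its inverse. The ranks are $(1,s^2)$ and the loop values are $(1,\delta')$. For $s=1$ we have $\delta'=1$. For $s\geq2$ any $\delta'$ is possible: the sum of $\left(\begin{smallmatrix}0&1\\y&0\end{smallmatrix}\right)$ and a unit matrix gives $\delta'=y+y^{-1}+s-2$. The roles of $U$ and $U'$ may be exchanged.

\smallskip\noindent
{\em Potts pairs.} Take $V=\mathbb C^m$ with the shift and clock matrices ${\sf x},{\sf z}$, so that ${\sf zx}=\omega\,{\sf xz}$ with $\omega=e^{2\pi i/m}$. Put $u={\sf x}\ot{\sf z}$ and $u'={\sf z}\ot{\sf x}$. Then $u_1u_2=\omega u_2u_1$, $u'_2u'_1=\omega u'_1u'_2$, and each $u_i$ commutes with each $u'_j$. Hence
\[
\textstyle U=m^{-1/2}\sum_{j=0}^{m-1}u^j,\qquad U'=m^{-1/2}\sum_{j=0}^{m-1}u'^j
\]
satisfy the required relations with $\delta=\delta'=\sqrt m$. Taking traces gives $\rk(UU')=1$ and the ranks $(m,m)$.

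\smallskip
Define polynomials by $\chi_0=1$, $\chi_1=x$ and $\chi_{j+1}=x\chi_j-\chi_{j-1}$.

\begin{lem}\label{l-pair}
Let $q^4\neq1$, and let $U,U'$ be a pair with ranks $(a,b)$ and both loop values equal to $\delta=q+q^{-1}$.
\begin{enumerate}
\item[\rm(a)] The operator
\begin{equation}\label{RUU}
R=q^{-1}(q-U)(q-U')
\end{equation}
is a skew invertible BMW type matrix with $\mu=q^{-3}$ and $K=UU'$.
\item[\rm(b)] We have $n^2=ab$. If $i_q\neq0$ for $1\leq i\leq j$, the common kernel of all the $U_i$ and $U_i'$ in $V^{\ot j}$ has dimension $\chi_j(\sqrt a)\,\chi_j(\sqrt b)$.
\item[\rm(c)] If $q$ is not a root of unity, then $R$ has the type $O(4)$ and
\begin{equation}\label{p4}
p(t)=1+\sqrt{ab}\;t+(a+b-2)\,t^2+\sqrt{ab}\;t^3+t^4 .
\end{equation}
\end{enumerate}
\end{lem}
\proof The pair defines representations of $TL_m\ot TL_m$, where $TL_m$ is the Temperley--Lieb algebra. If $q$ is not a root of unity, this algebra is the commutant of $U_q({\mathfrak{so}}_4)=U_q({\mathfrak{sl}}_2)^{\ot2}$ in $(\mathbb C^2\ot\mathbb C^2)^{\ot m}$, and (\ref{RUU}) is the formula for the standard matrix. So the BMW relations hold in $TL_m\ot TL_m$ for such $q$, and hence for all $q$. Lemma \ref{l-skew} completes (a).

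Let $X,Y$ be the generators of two copies of the Temperley--Lieb category. As in subsection \ref{s-tangles}, ranks of idempotents define a ring homomorphism on the even part of the split Grothendieck ring of their product. It sends $XY$, $X^2$, $Y^2$ to $n$, $a$, $b$. The common kernel in (b) is the image of the product of two Jones--Wenzl idempotents, whose class is $\chi_j(X)\chi_j(Y)$. In (c), the classes of $a^{(2)},\dots,a^{(5)}$ are $X^2+Y^2-2$, $XY$, $1$ and $0$.\qed

\section{The rank one property}\label{s-rank}

\subsection{General values of $q$}

\begin{theor}\label{t-rank}
Let $R$ have orthogonal height $k$, and let $q^{k+2}\neq-1$. Then $\rk\rho(a^{(k)})=1$, that is, $R$ has the type $O(k)$.
\end{theor}
Thus, for these $q$, the results of \cite{OP} hold without the rank one assumption.

\medskip
\proof Fix $1\leq m\leq k$. For $x\in\W_2$, acting on the first two strands, put
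\[
\langle x\rangle=a^{(m)\uparrow1}\,x\,a^{(m)\uparrow1}\in\End(V\ot\Lambda^m).
\]
As a bimodule over $\W_m^{\uparrow1}$, the algebra $\W_{m+1}$ is generated by $1,\sigma_1,\kappa_1$ \cite{BW}. Hence $\langle1\rangle,\langle\sigma\rangle,\langle\kappa\rangle$ span $\End(V\ot\Lambda^m)$. The morphism $\langle\kappa\rangle$ factors through $\Lambda^{m-1}$. Let $J=\sigma_1\cdots\sigma_m\sigma_m\cdots\sigma_1$ be the monodromy of $V$ around $\Lambda^m$. We need two lemmas.

\begin{lem}\label{l-J}
On $V\ot\Lambda^m$ we have $J\langle\kappa\rangle=\mu^2q^{2m-2}\langle\kappa\rangle$. If $m<k$, then $(J-q^2)(J-q^{-2m})$ is a multiple of $\langle\kappa\rangle$.
\end{lem}
\proof Let $J'=\sigma_2\cdots\sigma_m\sigma_m\cdots\sigma_2$. Sliding the cup around the other strands gives $J'J\kappa_1=\mu^2\kappa_1$. Since $J'$ equals $q^{2-2m}$ on $\Lambda^m$, the first claim follows.

Modulo the ideal generated by $\kappa_1$ one has $J=1+(q-q^{-1})\sum_{i=1}^m\sigma_i\cdots\sigma_1\cdots\sigma_i$. So on $V\ot\Lambda^m$, modulo multiples of $\langle\kappa\rangle$,
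\[
J-q^2\equiv(1-q^2)\bigl(1-q^{-m}m_q\langle\sigma\rangle\bigr)\equiv(1-q^2)\langle\sigma^-(q^{-2m})\rangle .
\]
For $m<k$ the last element is a multiple of $a^{(m+1)}$, on which $J=q^{-2m}$.\qel

Put $L=\Lambda^k$.

\begin{lem}\label{l-L}
We have $V\ot L\cong\Lambda^{k-1}$, and $J=1$ on $V\ot L$.
\end{lem}
\proof Take $m=k$ and let $N=\{x\in\W_2:\langle x\rangle=0\mbox{ in }{\cal T}\}$. In $\langle x\rangle$ the two left ends of $x$ are free. Therefore $N$ is stable under attaching a tangle to these two ends. A quarter turn converts this operation into multiplication, and acts by $1\leftrightarrow\kappa$, $\sigma\leftrightarrow\sigma^{-1}$. So it maps $N$ to an ideal of $\W_2\cong\mathbb C^3$.

By (\ref{van}), this ideal contains $\kappa+\alpha\sigma^{-1}+\beta$, where
\[
\alpha=\frac{q^{-2k}-1}{q-q^{-1}}\neq0,\qquad \beta=\alpha\,\frac{q-q^{-1}}{1+q^{-k}} .
\]
The values of this element at $\sigma=q$ and at $\sigma=-q^{-1}$ are
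\begin{equation}\label{values}
\alpha q\,\frac{1+q^{-k-2}}{1+q^{-k}}\qquad\mbox{and}\qquad-\alpha q^{-1}\,\frac{1+q^{2-k}}{1+q^{-k}} .
\end{equation}
The first is nonzero by hypothesis and the second by (\ref{cond}). Hence the quotient of $\W_2$ by the ideal is spanned by $\kappa$. Turning back, we find that every $\langle x\rangle$ is a multiple of $\langle1\rangle$.

Closing the first strand shows that $\langle\kappa\rangle=\eta^{-1}\langle1\rangle$. Thus $V\ot L$ is a nonzero retract of $\Lambda^{k-1}$, and so it is isomorphic to $\Lambda^{k-1}$. By lemma \ref{l-J}, $J=\mu^2q^{2k-2}=1$.\qel

We now prove by induction on $j$ that
\begin{equation}\label{hodge}
\Lambda^j\ot L\cong\Lambda^{k-j},
\end{equation}
for $j\leq k$ if $k$ is odd and for $j\leq k/2$ if $k$ is even. The case $j=1$ is lemma \ref{l-L}.

Suppose that (\ref{hodge}) holds with $1\leq j<k$ and $2j\neq k$, and put $m=k-j$. Since $V$ has trivial monodromy around $L$, its monodromy around $\Lambda^j\ot L$ equals $q^{-2j}$ on the summand $\Lambda^{j+1}\ot L$. So $\Lambda^{j+1}\ot L$ is a retract of $V\ot\Lambda^m$ on which $J=q^{-2j}$. By (\ref{cond}) this value differs from $q^2$ and $q^{-2m}$. Lemma \ref{l-J} shows that the identity of $\Lambda^{j+1}\ot L$ factors through $\Lambda^{m-1}$. A nonzero retract of $\Lambda^{m-1}$ is isomorphic to it, which completes the step.

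Finally, take ranks in (\ref{hodge}). For odd $k$ and $j=k$ we get $(\rk L)^2=1$. For even $k$ and $j=k/2$ we get $\rk L=1$.\qed

\subsection{Exceptional values of $q$}

The vanishing of the first number in (\ref{values}) is a real obstruction.

\begin{theor}\label{t-counter}
There are Yang--Baxter matrices of orthogonal height $k$ with
\[
\begin{array}{llll}
k=2,& q=e^{\pi i/4},& \dim V=4,& \rk\rho(a^{(2)})=7;\\[2pt]
k=4,& q=e^{\pi i/6},& \dim V=6,& \rk\rho(a^{(4)})=109 .
\end{array}
\]
\end{theor}
\proof In both cases $q^{k+2}=-1$, the conditions (\ref{cond}) hold, and $q+q^{-1}=\sqrt m$, where $m=2$ and $m=3$ respectively. Take the tensor product of the Potts pair on $\mathbb C^m$ and the bilinear pair on $\mathbb C^2$ with $\delta'=1$. It has loop values $(\sqrt m,\sqrt m)$ and ranks $(m,4m)$.

Apply lemma \ref{l-pair}(a) to the pair $-U,-U'$ with the parameter $-q^{-1}$. Since $\W_j(-q^{-1},\mu)=\W_j(q,\mu)$, the operator
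\[
R=-q\,(q^{-1}-U)(q^{-1}-U')
\]
is a skew invertible BMW type matrix with parameters $q$ and $\mu=-q^3=q^{1-k}$. Its $(-q^{-1})$-eigenspace is the common kernel of $U$ and $U'$. The elements $a^{(j)}$ are defined for $j\leq k+1$, and lemma \ref{l-pair}(b) gives
\[
\rk\rho(a^{(j)})=\chi_j(\sqrt m)\,\chi_j(2\sqrt m).
\]
For $j=1,\dots,k+1$ these numbers are $4,7,0$ in the first case and $6,22,60,109,0$ in the second. The final zero is the condition (\ref{van}).\qed

\section{Self-duality and the ranks of the antisymmetrizers}\label{s-dual}

In this section $q$ is not a root of unity, $k=2\ell\geq4$, and $R$ has the type $O(k)$.

\subsection{From $O(2\ell)$ to $SO(2\ell)$}

Let $\Ro$ be the standard $O(k)$ type matrix on $\mathbb C^k$, and let $B_m$ be the commutant of $U_q({\mathfrak{so}}_k)$ in $(\mathbb C^k)^{\ot m}$. The reflection $s$ that exchanges the two middle basis vectors preserves $\Ro$. Conjugation by $s^{\ot m}$ splits $B_m$ into an even part $B_m^0$ and an odd part $B_m^1$. We use the following facts from \cite{W}; see also \cite{TW}.
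\begin{itemize}
\item The map $\rho_{\Ro}$ sends $\W_m$ onto $B^0_m$, and its kernel is the radical of the Markov trace.
\item The map $x\ot y\mapsto x\kappa_{m-1}y$ identifies $B^0_{m-1}\ot_{B^0_{m-2}}B^0_{m-1}$ with the ideal of $B_m^0$ generated by $\kappa_{m-1}$. The quotient by this ideal is the sum of those blocks of the Hecke algebra whose Young diagrams have at most $k$ boxes in the first two columns.
\end{itemize}

\begin{lem}\label{l-ker}
The representations $\rho_R$ and $\rho_{\Ro}$ of $\W_m$ have the same kernel.
\end{lem}
\proof The normalized R-trace of $\rho_R(x)$ is a Markov trace (see \cite{OP}, subsection 2.2), and the Markov trace is unique. So $\ker\rho_R$ lies in its radical, and we have a surjection $\pi:\rho_R(\W_m)\to B^0_m$. We prove by induction on $m$ that it is injective; for $m\leq1$ this is clear.

The ideal of $\rho_R(\W_m)$ generated by $K_{m-1}$ is $\rho_R(\W_{m-1}\kappa_{m-1}\W_{m-1})$. By the induction hypothesis it is a quotient of $B^0_{m-1}\ot_{B^0_{m-2}}B^0_{m-1}$, so $\pi$ is injective on it.

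The quotient by this ideal is a quotient of the semisimple Hecke algebra. It remains to show that the blocks with more than $k$ boxes in the first two columns vanish there. In each of them the idempotent $a^{(\ell+1)}\ot a^{(\ell)}$ is nonzero. But (\ref{hodge}) gives
\[
\Lambda^{\ell+1}\ot\Lambda^\ell\cong\Lambda^{\ell-1}\ot L\ot\Lambda^\ell\cong\Lambda^{\ell-1}\ot\Lambda^\ell .
\]
So in $\cal T$ this idempotent on $k+1$ strands factors through $k-1$ strands, and its image lies in the ideal.\qed

We may therefore regard $\rho$ as a faithful representation of $B_m^0$.

Put $A=a^{(k)}$ and $C=\eta^{-\ell}\kappa_1\kappa_3\cdots\kappa_{k-1}$. The projectors $\rho(A)$ and $\rho(C)$ have rank one. Choose a nonzero operator $t_+=\rho(C)\,t_+\,\rho(A)$ on $V^{\ot k}$. The braid $\tau=\sigma_k\cdots\sigma_1$ conjugates $1\ot A$ and $1\ot C$ to $A\ot1$ and $C\ot1$. Hence the formula
\begin{equation}\label{T}
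\rho(\tau)\,(1\ot t_+)\,\rho(\tau)^{-1}=t_+\ot T
\end{equation}
defines an operator $T\in\End(V)$, which does not depend on the choice of $t_+$.

\begin{prop}\label{p-ext}
We have $T^2=1$. The map $\rho$ extends to representations of the algebras $B_m$ such that, for $x\in B_m$ and $y\in B_{m'}$,
\begin{equation}\label{ext}
\rho(x\ot y)=\begin{cases}\rho(x)\ot\rho(y)&\mbox{if $y$ is even},\\ \rho(x)T^{\ot m}\ot\rho(y)&\mbox{if $y$ is odd}.\end{cases}
\end{equation}
\end{prop}
\proof In $(\mathbb C^k)^{\ot k}$ the images of $A$ and $C$ are trivial $U_q({\mathfrak{so}}_k)$-modules, on which $s$ acts with opposite signs. So there are odd elements $\theta_+\in CB_kA$ and $\theta_-\in AB_kC$ with $\theta_-\theta_+=A$ and $\theta_+\theta_-=C$. Let $t_-$ be related to $t_+$ in the same way.

For odd $x$ the elements $\theta_\pm\ot x$ are even, and we define $\rho_\pm(x)$ by
\[
\rho(\theta_\pm\ot x)=t_\pm\ot\rho_\pm(x).
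\]
The maps $\rho_\pm$ are injective maps of $B^0_m$-bimodules, and $\rho_\pm(x\ot1)=\rho_\pm(x)\ot1$. From $(\theta_-\ot x)(\theta_+\ot y)=A\ot xy$ we get $\rho_-(x)\rho_+(y)=\rho(xy)$. By naturality of the standard braiding, $\tau$ conjugates $1\ot\theta_+\ot x$ to $\theta_+\ot1\ot x$. With (\ref{T}) this gives $\rho_+(1\ot x)=T\ot\rho_+(x)$.

In particular, $\rho_+(C\ot x)=c\,\rho(C)\ot\rho_+(x)$ with a constant $c$. Also $\rho(\theta_+\ot\theta_+)=c'\,t_+\ot t_+$ with $c'\neq0$. Applying $\rho$ to
\[
(\theta_+\ot\theta_+\ot1)(A\ot\theta_-\ot x)=\theta_+\ot C\ot x
\]
gives $c'\rho_-=c\rho_+$ for all $m$. After rescaling $t_+$ we have $\rho_-=\rho_+$, and we take this map as $\rho$ on the odd part. The identities above show that $\rho$ is multiplicative and satisfies (\ref{ext}). Squaring $\rho(1\ot x)$ for $x=\theta_++\theta_-$ gives $T^2=1$.\qed

\subsection{The Pfaffian relation}

For an idempotent $e\in B_m$, the number $\tr\rho(e)$ depends only on the isomorphism class of the image of $e$. For a fixed $m$ this is clear, and replacing $e$ by $e\ot\eta^{-1}\kappa$ changes neither. We obtain an additive function $d$ on the representation ring of $SO(k)$. Its values on representations are nonnegative integers.

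\begin{theor}\label{t-pf}
The function $d$ is multiplicative, and it is positive on nonzero representations. Let $\Lambda_\pm$ be the two halves of the $\ell$-th exterior power of $\mathbb C^k$. Then
\begin{equation}\label{pf}
(-1)^\ell\,p(1)\,p(-1)=\bigl(d(\Lambda_+)-d(\Lambda_-)\bigr)^2 .
\end{equation}
In particular, the left hand side is a perfect square. If it is nonzero, then $T=1$.
\end{theor}
\proof Let $y$ be odd. The elements $1\ot y$ and $y\ot1$ are conjugate by a braid, so $\tr T\cdot\tr\rho(y)=n\,\tr\rho(y)$. As $T$ is an involution, either $T=1$ or $\tr\rho(y)=0$ for all odd $y$. In both cases (\ref{ext}) gives $\tr\rho(x\ot y)=\tr\rho(x)\,\tr\rho(y)$ for all $x$ and $y$. Thus $d$ is multiplicative. If $M\neq0$, then $M\ot M^*$ contains the trivial representation, so $d(M)>0$.

On a torus element with eigenvalues $x_i^{\pm1}$, the character of $\Lambda_+-\Lambda_-$ is $\prod_i(x_i-x_i^{-1})$. Its square equals
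\[
\textstyle(-1)^\ell\prod_i(1+x_i)(1+x_i^{-1})\,\prod_i(1-x_i)(1-x_i^{-1}).
\]
Applying $d$ gives (\ref{pf}). The difference of the projectors onto $\Lambda_+$ and $\Lambda_-$ is odd, so the right hand side vanishes if $T\neq1$.\qed

\begin{rem}{\rm
The polynomial $(1+3t+t^2)^{\ell-1}(1+4t+t^2)$ is reciprocal and has negative roots. It is the Poincar\'e polynomial of a Hecke type matrix \cite{Gu}. It is not that of an $O(2\ell)$ type matrix, because $12\cdot5^{\ell-1}$ is not a square.}\qel
\end{rem}

\subsection{Self-dual projectors for the type $O(4)$}

Any projector of rank at least two is a sum of two projectors, so question (II) asks for more than a decomposition. We say that an $O(4)$ type matrix {\em splits} if it has the form (\ref{RUU}) for a Temperley--Lieb pair with both loop values $\delta=q+q^{-1}$. In that case
\[
\rho(a^{(2)})=\Pi_++\Pi_-,\qquad\Pi_+=\delta^{-1}U-\delta^{-2}K,\qquad\Pi_-=\delta^{-1}U'-\delta^{-2}K .
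\]
Moreover, $(q-U)(q-U')^{-1}$ is a second Yang--Baxter matrix. It commutes with $R$ and equals $-q^{\mp2}$ on the image of $\Pi_\pm$. This is the structure of the standard example.

We say that $R$ {\em has a classical limit} if it belongs to a holomorphic family $R(q)$ on a connected domain containing $1$, where $R(1)$ is the flip and $R(q)$ has the type $O(4)$ whenever $q$ is not a root of unity.

\begin{theor}\label{t-dual}
An $O(4)$ type matrix splits if and only if $T=1$. This holds if $R$ has a classical limit, and also if $p(-1)\neq0$.
\end{theor}
\proof Here $B_m=TL_m\ot TL_m$. If $T=1$, then by (\ref{ext}) the images of the two generators of $B_2$ form a Temperley--Lieb pair that satisfies (\ref{RUU}). Conversely, such a pair extends $\rho$ to the algebras $B_m$ compatibly with tensor products. Taking the image of $\theta_+$ as $t_+$ in (\ref{T}), we get $T=1$.

The case $p(-1)\neq0$ is covered by theorem \ref{t-pf}. Suppose that $R$ has a classical limit. Since $R(q)-R(q)^{-1}$ vanishes at $q=1$, the operator $K$ is regular there, and so are the rank one projectors $\rho(A)$ and $\rho(C)$. Choose $t_+=\rho(C)M\rho(A)$ with a constant matrix $M$ such that $t_+\neq0$ at $q=1$. Then (\ref{T}) shows that $T$ is meromorphic in $q$, and that it is regular and equal to $1$ at $q=1$. Away from the roots of unity $T$ is an involution, so the meromorphic function $\tr T$ takes integer values there. Hence $\tr T=n$ identically, and $T=1$.\qed

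\begin{rem}{\rm
Some hypothesis is needed. Let $h=\mathrm{diag}(-1,1,1,-1)$ and $F=\frac12(1\ot1+s\ot1+1\ot h-s\ot h)$. The commuting involutions $s$ and $h$ preserve $\Ro$. The braid representations of $R=F\Ro F$ are therefore conjugate to those of $\Ro$, by $\prod_{i<j}F_{ij}$, and $R$ has the type $O(4)$. On the image of $A$ we have $s=-1$ and $h=1$, while both act trivially on the image of $C$. Formula (\ref{T}) then gives $T=h$, so $R$ does not split.}\qel
\end{rem}

\subsection{All ranks for the type $O(4)$}\label{s-list}

\begin{theor}\label{t-list}
Fix any $q$ which is not a root of unity. For a polynomial $p$ with constant term $1$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $p$ is the Poincar\'e polynomial of an $O(4)$ type matrix with parameter $q$;
\item[\rm(b)] $p$ is given by (\ref{p4}), where $a,b\geq4$ are integers and $ab$ is a square;
\item[\rm(c)] $p$ is a reciprocal integer polynomial of degree four, its roots are negative, and $p(1)p(-1)$ is a square.
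\end{enumerate}
\end{theor}
\proof (a)$\Rightarrow$(b). Let $X,Y$ be the half-spin representations, and put $a=d(X^2)$, $b=d(Y^2)$. Multiplicativity of $d$ gives $n^2=ab$ and (\ref{p4}). Positivity gives $\chi_{2j}(\sqrt a)>0$ for all $j$. This fails for $a=1,2,3$ at $j=1,2,3$ respectively. So $a\geq4$, and likewise $b\geq4$.

\smallskip
(b)$\Leftrightarrow$(c). Write $p=1+nt+rt^2+nt^3+t^4=(1+xt+t^2)(1+yt+t^2)$, and let $a,b$ be the roots of $z^2-(r+2)z+n^2$. The discriminant is $p(1)p(-1)$, so $a$ and $b$ are integers exactly when this number is a square. We have $a+b=xy+4$ and $(a-4)(b-4)=(x-y)^2$, so $x,y\geq2$ implies $a,b\geq4$. Conversely, if $\sqrt a=u+u^{-1}$ and $\sqrt b=v+v^{-1}$ with $u,v>0$, the roots of (\ref{p4}) are $-u^{\pm1}v^{\pm1}$.

\smallskip
(b)$\Rightarrow$(a). By lemma \ref{l-pair}(c) we need a pair with ranks $(a,b)$ and both loop values $\delta=q+q^{-1}$. We first treat the diagonal case.

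\begin{lem}\label{l-diag}
For each $m\geq4$ there is such a pair with ranks $(m,m)$.
\end{lem}
\proof Take a graph in which a vertex $*$ is joined to vertices $1,2,\dots$ by $s_1,s_2,\dots$ edges, where $\sum s_j^2=m$. We choose $s_1=2$ if $m\leq8$, $s_1=3$ if $m\geq9$, and $s_j=1$ for $j>1$. We seek weights $w(e)$ on the directed edges, with $w(e)w(\bar e)=1$, whose sum over the edges leaving any vertex is $\delta$.

The simple edges leaving $*$ must have weight $\delta^{-1}$. This prescribes the sum $S$ of the weights of the $s_1$ remaining edges leaving $*$, while the sum of their inverses must be $\delta$. If $s_1=3$, take the roots of $z^3-Sz^2+\delta z-1$. If $s_1=2$, take the roots of $z^2-Sz+S/\delta$. Here $S=\delta-(m-4)/\delta$ is nonzero, because $\delta^2\notin\{0,1,2,3,4\}$.

Use $\sum_e w(e)^{1/2}\,e\bar e$ as the cup, and the same coefficients for the cap, with the square roots for $e$ and $\bar e$ mutually inverse. This defines an action of Temperley--Lieb diagrams on paths. Let $V$ be spanned by the paths of length two from $*$ to $*$. Then $\dim V=m$, the algebra $TL_{2j}$ acts on $V^{\ot j}$, and its generator $e_1$ has rank one on $V$.

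Let $g=q^{1/2}-q^{-1/2}e_2$ be the crossing of the middle strands in $TL_4$, and put $U=ge_1g^{-1}$, $U'=ge_3g^{-1}$. As tangles, the $U_i$ act on the odd strands and the $U'_i$ on the even strands, and the two families lie in parallel planes. So they satisfy the Temperley--Lieb relations and commute with each other. Finally, $\rk U=\rk U'=m$ and $\rk(UU')=1$.\qel

Write $a=ms^2$ and $b=mt^2$ with positive integers $m,s,t$; by symmetry assume $s\leq t$. If $s=1$, take the tensor product of the pair from lemma \ref{l-diag} and a bilinear pair on $\mathbb C^t$ with loop values $(1,1)$. If $s\geq2$, take the tensor product of the Potts pair on $\mathbb C^m$ and of bilinear pairs on $\mathbb C^s$ and $\mathbb C^t$, with ranks $(s^2,1)$ and $(1,t^2)$ and loop values $(\delta/\sqrt m,1)$ and $(1,\delta/\sqrt m)$.\qed

\section{Invariant Yang--Baxter matrices}\label{s-uniq}

\subsection{Uniqueness for simple Lie algebras}

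Let $\mathfrak g$ be a simple Lie algebra, with $(\alpha,\alpha)=2$ for the short roots, and let $q$ not be a root of unity. In $U_q({\mathfrak g})$ we use the coproduct
\[
\Delta E_i=E_i\ot q^{\alpha_i}+1\ot E_i,\qquad\Delta F_i=F_i\ot1+q^{-\alpha_i}\ot F_i,
\]
where $q^{\alpha_i}$ acts on vectors of weight $\nu$ by $q^{(\alpha_i,\nu)}$.

Let $V$ be the irreducible module with a dominant highest weight $\lambda\neq0$ and highest vector $v$. Put $S=\{i:(\lambda,\alpha_i)>0\}$. A vector of weight $m\lambda-\beta$ in $V^{\ot m}$ has {\em depth} $\beta=\sum\beta_i\alpha_i$ and {\em degree} $\sum_{i\in S}\beta_i$. The degree zero part of $V$ is $\mathbb Cv$. The degree one part is $\bigoplus_{i\in S}V_i$, where $V_i$ is generated from $F_iv$ by the $F_r$ with $r\notin S$. We write $\xi_\beta=q^{-(\lambda,\beta)}$ and $\xi_i=\xi_{\alpha_i}$.

Now $\Ro$ denotes the standard Yang--Baxter matrix of $V$, normalized to fix $v\ot v$. For vectors $x,y$ of weights $\nu,\nu'$ it has the form
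\begin{equation}\label{std}
\textstyle\Ro(x\ot y)=q^{(\nu,\nu')-(\lambda,\lambda)}\bigl(y\ot x+\sum_ic_i\,F_iy\ot E_ix+\dots\bigr),
\end{equation}
where the $c_i$ are nonzero and the omitted terms contain longer monomials in the $F$'s and the $E$'s. In particular, $\Ro(v\ot u)=\xi_\beta\,u\ot v$ for $u$ of depth $\beta$.

A Yang--Baxter matrix $R$ on $V$ is {\em invariant} if it commutes with $U_q({\mathfrak g})$. The components of $V\ot V$ with highest weights $2\lambda$ and $2\lambda-\alpha_i$, $i\in S$, have multiplicity one. Let $r_0$ and $r_i$ be the eigenvalues of $R$ on them.

\begin{theor}\label{t-uniq}
Let $R$ be an invariant Yang--Baxter matrix that satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(A)] $R$ commutes with $\Ro$, and $r_i\neq r_0$ for all $i\in S$;
\item[\rm(B)] the $r_0$-eigenspace of $R$ is the component with highest weight $2\lambda$.
\end{enumerate}
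Then $R=r_0\Ro$ or $R=r_0(\Ro)^{-1}$.
\end{theor}
A matrix built from projectors onto components on which $\Ro$ is scalar commutes with $\Ro$. If such a matrix tends to the flip as $q\to1$, then $r_i/r_0\to-1$, so (A) holds near $q=1$. The identity matrix shows that the condition $r_i\neq r_0$ cannot be omitted.

\medskip
\proof Normalize $r_0=1$, and call a vector {\em fixed} if $R$ fixes it. The braid relation has the following consequence.
\begin{equation}\label{fix}
\begin{array}{c}
\mbox{If $f\in V\ot V$ is fixed and $u\in V$, then}\\[2pt]
R_2\mbox{ fixes }R_1R_2(f\ot u)\quad\mbox{and}\quad R_1\mbox{ fixes }R_2R_1(u\ot f).
\end{array}
\end{equation}
We call a weight vector $b'\ot v+v\ot b$ of degree at least two {\em outer}.

\begin{lem}\label{l-outer}
{\rm(a)} A subspace of $V$ of positive degree, which is stable under the $E_r$, $r\notin S$, and killed by the $E_i$, $i\in S$, is zero.

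\noindent{\rm(b)} An outer vector fixed by $\Ro$ is zero.

\noindent{\rm(c)} Let $b'\ot v+v\ot b$ be a fixed outer vector. Under {\rm(B)} it is zero. Under {\rm(A)} it is zero provided that, for some sign $\epsilon$ and each $u\in\{b,b'\}$, the matrices $R$ and $(\Ro)^\epsilon$ agree on $u\ot v$ or on $v\ot u$.
\end{lem}
\proof A nonzero subspace as in (a) would contain a second singular vector of $V$.

In (b), compare the components in $F_iv\ot V$ by means of (\ref{std}). This gives $E_ib'=0$ for $i\in S$. The span of all the vectors $b'$ that occur is stable under the other $E_r$, so $b'=0$ by (a). Then $v\ot b$ is a multiple of $b\ot v$, and $b=0$.

Under (B) every fixed vector is fixed by $\Ro$. Under (A) the kernel of $R-(\Ro)^\epsilon$ is stable under $(\Ro)^{\pm1}$, so it contains $u\ot v$ if and only if it contains $v\ot u$. Thus (c) follows from (b).\qel

\noindent{\em Step 1: degree one.}
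Let $i\in S$, $x\in V_i$ and $\xi=\xi_i$. The vector $x\ot v+\xi\,v\ot x$ is fixed, and $\xi\,x\ot v-v\ot x$ has the eigenvalue $r_i$. For $x=F_iv$ this is a direct check, and the $F_r$ with $r\notin S$ extend it to $V_i$. Hence
\[
R(v\ot x)=c\,x\ot v+c'\,v\ot x,\qquad c=\frac{\xi(1-r_i)}{1+\xi^2},\quad c'=\frac{\xi^2+r_i}{1+\xi^2}.
\]
Apply (\ref{fix}) to $(v\ot v)\ot x$ and take the terms with first factor $v$. We find that $c'(c\,x\ot v+v\ot x)$ is fixed. Since $r_i\neq1$, either $c'=0$ or $c=\xi^{-1}$. Thus $r_i=-\xi^{2}$ or $r_i=-\xi^{-2}$. Accordingly, $R$ equals $\Ro$ or $(\Ro)^{-1}$ on $V_i\ot v+v\ot V_i$, and we call the node $i$ positive or negative.

\medskip
\noindent{\em Step 2: a positive and a negative node.}
Suppose that $i$ is positive and $j$ is negative. Put $\xi=\xi_i$ and $\zeta=\xi_j$. For weight vectors $x\in V_i$ and $y\in V_j$ we have
\[
\begin{array}{ll}
R(v\ot x)=\xi\,x\ot v,& R(x\ot v)=\xi\,v\ot x+(1-\xi^2)\,x\ot v,\\[2pt]
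R(y\ot v)=\zeta^{-1}v\ot y,\quad& R(v\ot y)=\zeta^{-1}y\ot v+(1-\zeta^{-2})\,v\ot y .
\end{array}
\]
We claim that
\begin{equation}\label{swap}
R(V_j\ot V_i)\subset V_i\ot V_j .
\end{equation}
Write $w=R(y\ot x)=u\ot v+w_{ij}+w_{ji}+v\ot u'$, where $w_{ij}\in V_i\ot V_j$ and $w_{ji}\in V_j\ot V_i$. The braid relation on $y\ot v\ot x$ gives
\begin{equation}\label{eqA}
R_1(v\ot w)=\xi\zeta\,R_2(w\ot v).
\end{equation}
Property (\ref{fix}), applied to $(y\ot v+\zeta\,v\ot y)\ot x$ and to $y\ot(x\ot v+\xi\,v\ot x)$, gives
\begin{gather}
R_2\ \mbox{ fixes }\ \xi\,w\ot v+\zeta\,R_1(v\ot w),\label{eqB}\\
R_1\ \mbox{ fixes }\ R_2(w\ot v)+\xi\zeta^{-1}\,v\ot w.\label{eqC}
\end{gather}
Let $z$ be the component of $R(v\ot u)$ in $V_j\ot V_i$. The terms of (\ref{eqA}) in $V_j\ot V_i\ot v$ give $z=\xi\zeta(1-\xi^2)w_{ji}$. The terms of (\ref{eqB}) with first factor in $V_j$ give $w_{ji}=\xi(\xi w_{ji}+\zeta z)$. Hence $(1-\xi^2)(1-\xi^2\zeta^2)w_{ji}=0$, and $w_{ji}=0$.

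Now (\ref{eqA}) says that, for some vector $b$,
\[
R(v\ot u)=\xi\zeta\,u\ot v+v\ot b,\qquad \xi\zeta\,R(u'\ot v)=v\ot u'+b\ot v .
\]
The first equality gives $(R-\Ro)(v\ot E_ru)=v\ot E_rb$. For $r=j$ the left hand side vanishes, since $E_ju\in V_i$. For $r=i$ it contains the term $(\zeta^{-1}-\zeta)E_iu\ot v$, so $E_iu=0$ and it vanishes again. Thus $b$ is killed by all the $E_r$ with $r\in S$. As $x$ and $y$ vary, the vectors $b$ span a space stable under the remaining $E_r$. By lemma \ref{l-outer}(a), $b=0$.

So $R=\Ro$ on $v\ot u$, and $R=(\Ro)^{-1}$ on $u'\ot v$. The terms of (\ref{eqB}) with first factor $v$ show that $\xi\,u'\ot v+\zeta\,v\ot u'$ is fixed. The terms of (\ref{eqC}) with last factor $v$ show that $u\ot v+\xi\zeta^{-1}v\ot u$ is fixed. By lemma \ref{l-outer}(c), $u=u'=0$. This proves (\ref{swap}).

\medskip
\noindent{\em Step 3: all the signs agree.}
Suppose they do not. Since the Dynkin diagram is connected, it contains a path $1,2,\dots,m+1$ in which $i=1$ is positive, $j=m+1$ is negative, and the interior nodes are outside $S$. Put
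\[
x_0=v,\qquad x_p=F_p\cdots F_1v,\qquad y_p=F_p\cdots F_{m+1}v,\qquad y=y_{m+1}.
\]
For $1\leq p\leq m$, the vector $E_rx_p$ is a nonzero multiple of $x_{p-1}$ if $r=p$, and is zero otherwise. The $y_p$ behave in the same way. By (\ref{swap}) and a comparison of weights,
\[
\textstyle R(y\ot x_m)=\sum_{p=1}^ma_p\,x_p\ot y_{p+1}.
\]
The operators $E_1,\dots,E_{m-1}$ kill the left hand side. Applying them in turn gives $a_1=\dots=a_{m-1}=0$. Applying $E_{m+1}$ gives
\[
a_m=\xi\zeta^{-1}q^{-(\alpha_m,\alpha_{m+1})}.
\]
Next, $R(y\ot x_{m-1})=a'\,x_{m-1}\ot y$. If $m=1$, then $a'=\zeta^{-1}$. If $m\geq2$, this form follows from (\ref{swap}), and applying $E_{m+1}$ gives $a'=\xi\zeta^{-1}$. In both cases, applying $E_m$ to $R(y\ot x_m)=a_m\,x_m\ot y$ gives
\[
a_m=a'q^{-(\alpha_m,\lambda-\alpha_{m+1})}=\xi\zeta^{-1}q^{(\alpha_m,\alpha_{m+1})}.
\]
Hence $q^{2(\alpha_m,\alpha_{m+1})}=1$, a contradiction.

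\medskip
\noindent{\em Step 4: higher degrees.}
Replacing $R$ by $R^{-1}$ if necessary, we may assume that all the nodes of $S$ are positive. Put $Z=R-\Ro$. Suppose that $Z\neq0$, and let $\beta$ be a minimal depth at which $Z$ is nonzero. Its degree is at least two.

For $u$ of depth $\beta$, put $z(u)=Z(v\ot u)$, and let $v\ot b(u)$ be the component of $z(u)$ in $v\ot V$. By minimality $z(u)$ is singular. A nonzero singular vector of $V\ot V$ has a nonzero component in $v\ot V$. Also, $v\ot V$ generates $V\ot V$ under the $F_r$. It therefore suffices to prove that $b(u)=0$ for all $u$.

Let $\tilde u\ot v$ be the component of $R(v\ot u)$ in $V\ot v$. Apply (\ref{fix}) to $(v\ot v)\ot u$ and take the terms with first factor $v$. Since $R=\Ro$ at smaller depths, we find that
\begin{equation}\label{last}
b(\tilde u)\ot v+v\ot b(u)\quad\mbox{is fixed.}
\end{equation}
Under (B), lemma \ref{l-outer}(c) ends the proof. Under (A) it does so once we know that $z(b(u))=0$ for all $u$ of depth $\beta$.

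Let $w$ be a vector of depth $\beta$ with no components in $v\ot V$ and $V\ot v$. By minimality, $R_2R_1(v\ot w)=\xi_\beta\,w\ot v$. The braid relation then gives $R_2R_1(v\ot Rw)=\xi_\beta\,Rw\ot v$. On the other hand, if $a\ot v$ and $v\ot b$ are the components of $Rw$ in $V\ot v$ and $v\ot V$, then
\[
R_2R_1(v\ot Rw)=\xi_\beta\,Rw\ot v+R_2\bigl(z(a)\ot v\bigr)+v\ot z(b).
\]
It follows that the singular vector $z(a)$ lies in $v\ot V$. So $z(a)=0$, and then $z(b)=0$. By (\ref{std}), $\Ro w$ has no component in $v\ot V$, so $v\ot b$ is the component of $Zw$ there.

Finally, every $z(u)$ has the form $Zw$ for such a $w$. Indeed, write $u=\sum F_ru_r$, where the $u_r$ have nonzero depth. Then
\[
v\ot F_ru_r=\xi_r^{-1}\bigl(F_r(v\ot u_r)-F_rv\ot u_r\bigr),
\]
and $Z$ kills the first term on the right. Hence $z(b(u))=0$, as required.\qed

\begin{rem}{\rm
Simplicity of $\mathfrak g$ was used only in step 3. The second Yang--Baxter matrix for $O(4)$ comes from opposite signs on the two components of the Dynkin diagram of ${\mathfrak{so}}_4$.}\qel
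\end{rem}

\subsection{Projectors that cannot be separated}

Let $V$ be the adjoint module of $U_q({\mathfrak{sl}}_3)$. Then
\[
V\ot V={\bf27}\oplus{\bf10}\oplus\overline{\bf10}\oplus{\bf8}\oplus{\bf8}'\oplus{\bf1},
\]
where $\Ro$ acts on the two octets by opposite scalars. As for $O(4)$, the standard matrix distinguishes all the summands except one pair, namely the two decuplets. The next theorem assumes neither a classical limit nor $r_i\neq r_0$.

\begin{theor}\label{t-adj}
Every Yang--Baxter matrix which is a linear combination of these six projectors has equal eigenvalues on ${\bf10}$ and $\overline{\bf10}$.
\end{theor}
\proof The two eigenvalues are $r_1$ and $r_2$. Normalize $r_0=1$ and suppose that $r_1\neq r_2$. By theorem \ref{t-uniq}, one of them equals $1$; by symmetry, let it be $r_2$. Step 1 above applies to the first node, so after inverting $R$ if necessary this node is positive. Put $x=F_1v$ and $y=F_2v$. Then $R(v\ot x)=q^{-1}x\ot v$, while $y\ot v$ and $v\ot y$ are fixed.

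The zero weight space has the basis $e=F_2x$, $f=F_1y$, with
\[
E_1e=y,\qquad E_2e=2_q\,x,\qquad E_1f=2_q\,y,\qquad E_2f=x .
\]
Equip $V$ with the symmetric contravariant form given by $\langle v,v\rangle=1$ and $\langle F_iu,u'\rangle=q\langle u,q^{-\alpha_i}E_iu'\rangle$. Then $\langle x,x\rangle=\langle y,y\rangle=1$, $\langle e,u\rangle=q^{-1}\langle x,E_2u\rangle$ and $\langle f,u\rangle=q^{-1}\langle y,E_1u\rangle$. The product form on $V\ot V$ is contravariant too. By (\ref{std}), $\Ro$ agrees with its adjoint on $v\ot V$, and hence everywhere. So the six summands are orthogonal, and $R$ is self-adjoint.

Write $R(y\ot x)=u\ot v+c\,x\ot y+c'\,y\ot x+v\ot u'$. By (\ref{fix}) for $(y\ot v)\ot x$, the operator $R_2$ fixes $R(y\ot x)\ot v$. Hence $c'=0$ and $u'\ot v$ is fixed. As $R$ commutes with $\Ro$, the vector $v\ot u'$ is fixed as well. So is $v\ot E_2u'$, which forces $E_2u'=0$. Thus $u'$ is a multiple of $e-2_qf$, a vector of square norm $q^{-1}2_q3_q\neq0$. But
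\[
\langle u',u'\rangle=\langle v\ot u',R(y\ot x)\rangle=\langle v\ot u',y\ot x\rangle=0,
\]
so $u'=0$. Applying $E_1$ and $E_2$ now gives $c=0$ and
\[
R(y\ot x)=u\ot v,\qquad E_1u=q^{-1}y,\qquad E_2u=x .
\]
The same argument for $R^{-1}$, starting from (\ref{fix}) for $x\ot(v\ot y)$, gives
\[
R^{-1}(x\ot y)=v\ot\tilde u,\qquad E_1\tilde u=q^2y,\qquad E_2\tilde u=q\,x .
\]
Therefore $u=(q\,e+q^{-2}f)/3_q$ and $\langle u,\tilde u\rangle=2_q/3_q$. Since $R$ is self-adjoint and commutes with $\Ro$,
\[
q^{-2}\,\frac{2_q}{3_q}=\bigl\langle R(y\ot x),\,\Ro R^{-1}(x\ot y)\bigr\rangle=\bigl\langle y\ot x,\,\Ro(x\ot y)\bigr\rangle=q^{-3},
\]
where the last equality is (\ref{std}). This says that $q^2+1=q^2+1+q^{-2}$, which is impossible.\qed

\begin{thebibliography}{FRT}
\bibitem[BW]{BW} J. Birman and H. Wenzl, Braids, link polynomials and a new algebra, Trans. Amer. Math. Soc. 313 (1989), 249--273.
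\bibitem[By]{By} A. Bytsko, On constant $U_q(sl_2)$-invariant R-matrices, J. Math. Sci. 168 (2010), 805--810; arXiv:1003.2128.
\bibitem[CE]{CE} D. Copeland and C. Edie-Michell, Classification of pivotal tensor categories with fusion rules related to $SO(4)$, arXiv:2112.11633.
\bibitem[EO]{EO} P. Etingof and V. Ostrik, Module categories over representations of $SL_q(2)$ and graphs, Math. Res. Lett. 11 (2004), 103--114.
\bibitem[FRT]{FRT} L. Faddeev, N. Reshetikhin and L. Takhtajan, Quantization of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990), 193--225.
\bibitem[Gu]{Gu} D. Gurevich, Algebraic aspects of the quantum Yang--Baxter equation, Leningrad Math. J. 2 (1991), 801--828.
\bibitem[IOP]{IOP} A. Isaev, O. Ogievetsky and P. Pyatov, On R-matrix representations of Birman--Murakami--Wenzl algebras, arXiv:math/0509251.
\bibitem[MW]{MW} H. Morton, A basis for the Birman--Wenzl algebra (based on joint work with A. Wassermann), arXiv:1012.3116.
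\bibitem[Mr]{Mr} C. Mrozinski, Quantum automorphism groups and $SO(3)$-deformations, J. Pure Appl. Algebra 219 (2015), 1--32.
\bibitem[OP]{OP} O. Ogievetsky and P. Pyatov, Reciprocal relations for orthogonal quantum matrices, arXiv:2510.09811.
\bibitem[Ph]{Ph} Ph\`ung H\^o Hai, Poincar\'e series of quantum spaces associated to Hecke operators, arXiv:q-alg/9711020.
\bibitem[TW]{TW} I. Tuba and H. Wenzl, On braided tensor categories of type BCD, J. Reine Angew. Math. 581 (2005), 31--69.
\bibitem[W]{W} H. Wenzl, Quantum groups and subfactors of type B, C, and D, Commun. Math. Phys. 133 (1990), 383--432.
\end{thebibliography}

\end{document}
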